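\documentclass[10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\colim}{colim}
\newcommand{\B}{\mathfrak B}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\Cat}{\mathit{Cat}}
\newcommand{\Br}{\mathsf{Br}}
\newcommand{\sE}{\mathsf E}
\newcommand{\bE}{\mathbb E}
\newcommand{\bC}{\mathbb C}
\newcommand{\N}{\mathrm N}
\newcommand{\bld}{\mathbf}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\um}{\underline m}
\newcommand{\un}{\underline n}
\newcommand{\down}{\!\downarrow\!}
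\newcommand{\Gr}{{\textstyle\B\!\int\!}}
\newcommand{\BrCat}{\Br\text{-}\Cat}
\newcommand{\BrCatB}{\Br\text{-}\Cat^{\B}}
\newcommand{\BrS}{\N\Br\text{-}\cS}
\newcommand{\BrSB}{\N\Br\text{-}\cS^{\B}}
\newcommand{\xr}{\xrightarrow}
\newcommand{\xl}{\xleftarrow}

\title{A direct commutative rectification of $E_2$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Schlichtkrull and Solberg that $E_2$ spaces can be rectified to commutative monoids in diagrams indexed by braided injections. The rectification is an explicit simplicial resolution, and it works because a non-trivial braid stays non-trivial when its strings are replaced by non-empty cables. The same fact rectifies braided monoidal categories. The Fiedorowicz--Stelzer--Vogt comparison of braided monoidal categories with $E_2$ spaces, on which the original proof depends, becomes a corollary.
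\end{abstract}

\maketitle

\section{Introduction}

A connected commutative simplicial monoid has the homotopy type of a product of Eilenberg--Mac\,Lane spaces. In order to represent a general $E_2$ space by a commutative monoid, one must therefore change the ambient category. Schlichtkrull and Solberg \cite{SS16} showed that it suffices to pass from the category $\cS$ of simplicial sets to the category $\cS^{\B}$ of \emph{$\B$-spaces}, that is, diagrams indexed by the category $\B$ of braided injections. The purpose of this paper is to give a direct proof of their result.

Let $\Br$ be the operad governing braided strict monoidal categories and let $\N\Br$ be its nerve. We write $\BrS$ for the category of $\N\Br$-algebras in $\cS$, which are the $E_2$ spaces of this paper, and $\BrSB$ for the corresponding algebras in $\cS^{\B}$. A map of $\B$-spaces is a \emph{$\B$-equivalence} if it becomes a weak equivalence on applying the homotopy colimit $(-)_{h\B}$. The classes of weak equivalences and $\B$-equivalences are denoted by $w$ and $w_{\B}$, and $\Delta$ is the constant diagram functor. Theorem~\ref{thm:rect-S} and Proposition~\ref{prop:equiv-S} together give the following form of \cite[Theorem~1.2]{SS16}.

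\begin{theorem}\label{thm:main-S}
The localizations $\BrSB[w_{\B}^{-1}]$ and $\BrS[w^{-1}]$ exist, and $(-)_{h\B}$ and $\Delta$ induce mutually inverse equivalences between them. For $X$ in $\BrSB$ there are natural $\B$-equivalences of algebras
\[
X\longleftarrow QX\longrightarrow RX
\]
in which $RX$ is a strictly commutative $\B$-space monoid.
\end{theorem}

There is a companion result for small categories, \cite[Theorem~1.1]{SS16}, in which the Grothendieck construction $\Gr$ takes the place of the homotopy colimit. We obtain it from Theorem~\ref{thm:rect-Cat} and Propositions~\ref{prop:equiv-Cat} and~\ref{prop:nerve}. The last of these is only needed for the existence of the localizations.

\begin{theorem}\label{thm:main-Cat}
The localizations $\BrCatB[w_{\B}^{-1}]$ and $\BrCat[w^{-1}]$ exist, and $\Gr$ and $\Delta$ induce mutually inverse equivalences between them. For $X$ in $\BrCatB$ there are natural $\B$-equivalences of algebras $X\leftarrow QX\to RX$ in which $RX$ is a strictly commutative $\B$-category monoid.
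\end{theorem}

The proof of Theorem~\ref{thm:main-S} in \cite{SS16} passes through categories. An $E_2$ space is first replaced by a braided monoidal category, using the work of Fiedorowicz, Stelzer, and Vogt \cite{FV03,FSV13} on homotopy colimits of algebras over $\Cat$-operads. This category is then rectified, and the result is carried back to spaces by a multiplicative refinement of Thomason's homotopy colimit theorem. Our proof needs none of these steps. We resolve $X$ by free algebras on generators in positive levels to get $QX$, and we replace each free algebra by the free commutative monoid on the same generators to get $RX$. The braid groups act freely on the powers of such generators, so the replacement does not change the homotopy type. The same resolution compares $X$ with a constant diagram.

The argument also identifies the homotopy categories of commutative monoids. We write $\cC(-)$ for the category of commutative monoids.

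\begin{corollary}\label{cor:six}
Every functor in the commutative diagram
\[
\xymatrix@-.5pc{
\cC(\Cat^{\B})\ar[r]\ar[d]_{\N} & \BrCatB\ar[d]_{\N} & \BrCat\ar[l]_-{\Delta}\ar[d]^{\N}\\
\cC(\cS^{\B})\ar[r] & \BrSB & \BrS\ar[l]_-{\Delta}
}
\]
induces an equivalence of localized categories.
\end{corollary}

The statement about the right hand column is the braided case of the comparison theorem in \cite{FSV13}. That theorem also covers other operads, about which we say nothing here.

Our methods have well-known precedents. The resolution is an instance of May's monadic bar construction \cite[Section~9]{May72}, and the use of positive levels goes back to J.~Smith, see \cite{MMSS01}. In the symmetric setting, Elmendorf--Mandell \cite{EM06} and Sagave--Schlichtkrull \cite{SaS12} rectify $E_\infty$ algebras by means of positive model structures, and Schlichtkrull \cite{Sch11} points out that a bar construction can be used instead. Whether the arguments of \cite{SaS12} give model structures on monoids and commutative monoids in $\cS^{\B}$ is left open in \cite[Section~3]{SS16}. Our observation is that the same strategy succeeds for $\B$ without them, once cofibrant replacement is exchanged for an explicit resolution. For categories we use the factorization familiar from Power's coherence theorem \cite{Pow89}, and in Proposition~\ref{prop:equiv-Cat} we keep the comma category construction of \cite{SS16}, with proof included. The functor in Section~\ref{sec:nerve} adapts the method used by Lenz \cite{Len20} to compare parsummable categories with parsummable simplicial sets.

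\subsection{Organization}
Section~\ref{sec:prelim} recalls the definitions that enter the statements above, and Section~\ref{sec:free} contains the freeness lemma. Theorem~\ref{thm:main-S} is proved in Section~\ref{sec:spaces}. We turn to categories in Section~\ref{sec:cats} and compare the two settings in Section~\ref{sec:nerve}. Our conventions on localization are explained in Appendix~\ref{app:loc}.

\section{Braided injections and operad actions}\label{sec:prelim}

In this section we fix notation, following \cite{SS16}. The letter $\cV$ stands for either $\cS$ or $\Cat$, and a functor is a weak equivalence if its nerve is.

\subsection{Braided injections}
The objects of $\B$ are the sets $\bld n=\{1,\dots,n\}$ for $n\geq0$, viewed as subsets of the first axis in $\mathbb R^2$. A morphism $\alpha\colon\bld m\to\bld n$ is a homotopy class of paths, relative to the end points, in the space of $m$-element subsets of $\mathbb R^2$, starting at $\bld m$ and ending at a subset of $\bld n$. Following the $m$ strings gives an injection $\bar\alpha\colon\bld m\to\bld n$. To form $\beta\circ\alpha$ one continues the strings of $\alpha$ along those of $\beta$. Juxtaposition $\sqcup$ and the usual block braids make $\B$ a braided strict monoidal category whose unit $\bld 0$ is initial. The endomorphisms of $\bld m$ form the braid group $\cB_m$. This group acts freely on $\B(\bld m,\bld n)$ by precomposition, since the action is composition in a fundamental groupoid.

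A braid $\sigma\in\cB_k$ acts on $k$-tuples of any kind by $\sigma z=(z_{\bar\sigma^{-1}(1)},\dots,z_{\bar\sigma^{-1}(k)})$. For a tuple $\um=(\bld m_1,\dots,\bld m_k)$ we put $|\um|=\bld m_1\sqcup\dots\sqcup\bld m_k$, and for a tuple of morphisms $f\colon\um\to\un$ we put $|f|=f_1\sqcup\dots\sqcup f_k$. The \emph{cabled braid} $\sigma(\um)\colon|\um|\to|\sigma\um|$ is obtained by replacing the $j$th string of $\sigma$ by $m_j$ parallel strings. For $a\in\cB_k$ and $b_j\in\cB_{r_j}$, let $\gamma(a;b)=a(\bld r_1,\dots,\bld r_k)\circ|b|$. As in any braided strict monoidal category, we have
\begin{equation}\label{eq:cabling}
\begin{gathered}
(a\sigma)(\um)=a(\sigma\um)\circ\sigma(\um),\qquad
\sigma(\un)\circ|f|=|\sigma f|\circ\sigma(\um),\\
\gamma(a;b)(\um^1,\dots,\um^k)=a(|\um^1|,\dots,|\um^k|)\circ\big(b_1(\um^1)\sqcup\dots\sqcup b_k(\um^k)\big).
\end{gathered}
\end{equation}

\subsection{Algebras and commutative monoids}
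Let $\Br(k)$ be the category with object set $\cB_k$ and exactly one morphism $a\to b$ for each pair of objects. With the composition $\gamma$ and the action of $\cB_k$ by right multiplication, these categories form a braided operad in the sense of Fiedorowicz \cite{Fie}. We put $\sE=\Br$ if $\cV=\Cat$ and $\sE=\N\Br$ if $\cV=\cS$. In both cases $\sE(k)$ is contractible and $\cB_k$ acts freely on it.

An \emph{algebra} in $\cV^{\B}$ is a diagram $X$ with natural maps
\[
\theta\colon\sE(k)\times X(\bld n_1)\times\dots\times X(\bld n_k)\to X(|\un|),\qquad k\geq0,
\]
which are unital, associative with respect to $\gamma$, and equivariant in the sense that
\[
X(\sigma(\un))\,\theta(a\sigma;x)=\theta(a;\sigma x)\qquad\text{for }\sigma\in\cB_k.
\]
The commutative monoids for the convolution product $\boxtimes$ on $\cV^{\B}$ form the full subcategory of algebras for which $\theta$ is independent of the first variable. An algebra in $\cV$ is an object $Y$ with an algebra structure on $\Delta Y$. Such a structure is the same as an action of the ordinary operad obtained from $\sE$ by dividing out the pure braid groups. For $\cV=\cS$ this is an $E_2$ operad. For $\cV=\Cat$ its algebras are the braided strict monoidal categories, by the coherence theorem of Joyal and Street \cite{JS93}.

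\subsection{Homotopy colimits}
For a $\B$-category $X$, the category $\Gr X$ has objects $(\bld m,x)$ with $x$ in $X(\bld m)$. A morphism $(\bld m,x)\to(\bld m',x')$ is a pair $(f,s)$ with $f\colon\bld m\to\bld m'$ and $s\colon X(f)x\to x'$. If $X$ is an algebra, then $\Br(k)$ acts on $k$-tuples of objects and morphisms of $\Gr X$ by
\begin{equation}\label{eq:action-Cat}
\begin{aligned}
\theta(a;(\um,x))&=\big(|\um|,\;X(a(\um))\theta(a;x)\big),\\
\theta(a\to b;(f,s))&=\big(b(\um')\circ|f|\circ a(\um)^{-1},\;X(b(\um'))\theta(a\to b;s)\big).
\end{aligned}
\end{equation}

For a $\B$-space $X$, a $q$-simplex of $X_{h\B}$ is a chain
\[
(\bld m_0,x_0)\xr{f_1}\cdots\xr{f_q}(\bld m_q,x_q),\qquad x_i\in X(\bld m_i)_q,\quad X(f_i)x_{i-1}=x_i.
\]
A simplicial operator reindexes the chain and acts on each $x_i$. (Chains are written in the other direction in \cite{SS16}. The two conventions correspond under the automorphism of $\cS$ that reverses the order of vertices.) Let $X$ be an algebra and write a $k$-tuple of such chains as a chain of tuples $(\um_i,x_i)$. Then a $q$-simplex $a=(a_0,\dots,a_q)$ of $\sE(k)$ takes it to the chain whose $i$th object and $i$th arrow are
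\begin{equation}\label{eq:action-S}
\big(|\um_i|,\;X(a_i(\um_i))\theta(a;x_i)\big)
\quad\text{and}\quad
a_i(\um_i)\circ|f_i|\circ a_{i-1}(\um_{i-1})^{-1}.
\end{equation}

These formulas define functors, respectively simplicial maps, because $\theta$ is natural and the intermediate cabled braids cancel in a composite. They are unital. Equivariance follows from that of $X$ by the first line of \eqref{eq:cabling}, and associativity follows by the second line. Thus $\Gr X$ and $X_{h\B}$ are algebras in $\cV$, and these are the functors in Theorems~\ref{thm:main-S} and~\ref{thm:main-Cat}.

\begin{remark}
In \cite{SS16} the objects of $\BrCatB$ are also described as $\B$-category monoids with a braiding $\Theta$. An algebra has the product $\theta(1;-)$ and the braiding $\theta(1\to\zeta;-)$, where $\zeta$ is the standard generator of $\cB_2$. Conversely, the axioms for $\Theta$ say that the morphisms $(\zeta(\um),X(\zeta(\um))\Theta)$ form an ordinary braiding of $\Gr X$. Coherence then gives a $\Br$-action on $\Gr X$, and solving \eqref{eq:action-Cat} with $f=\id$ recovers the action on $X$. We use the operadic description throughout.
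\end{remark}

We shall need the following classical facts. The third is only used for categories.
\begin{enumerate}
\item[(a)] A degree-wise weak equivalence of simplicial objects in $\cS$ induces a weak equivalence of diagonals \cite[Section~IV.1]{GJ99}. If an augmented simplicial object $K_\bullet\to K$ has an extra degeneracy, then the map from the diagonal to $K$ is a weak equivalence, cf.\ \cite[Section~9]{May72}.
\item[(b)] If $j\colon\mathcal K\to\mathcal L$ is a functor such that all the categories $(l\down j)$ are contractible, then $(Xj)_{h\mathcal K}\to X_{h\mathcal L}$ is a weak equivalence for every $X\colon\mathcal L\to\cS$ \cite[Theorem~19.6.13]{Hir03}.
\item[(c)] For a $\B$-category $X$ there is a natural weak equivalence of simplicial sets $(\N X)_{h\B}\to\N(\Gr X)$ \cite[Theorem~1.2]{Tho79}. Hence the level-wise nerve preserves and detects $\B$-equivalences.
\end{enumerate}

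\begin{lemma}\label{lem:positive}
A map in $\cV^{\B}$ which is a weak equivalence at each level $\bld n$ with $n\geq1$ is a $\B$-equivalence.
\end{lemma}

\begin{proof}
By (c) we may assume that $\cV=\cS$. Let $\B_+$ be the full subcategory of non-empty objects. By (a) and (b) it suffices to show that each $(\bld n\down\B_+)$ is contractible. For $n\geq1$ it has an initial object. For $n=0$ it is $\B_+$, which is contracted by the natural transformations $\bld m\to\bld m\sqcup\bld 1\leftarrow\bld 1$.
\end{proof}

\section{Free algebras on positive generators}\label{sec:free}

In this section we describe the algebras from which our resolutions are built. Let $U$ be the functor that takes a diagram $X$ to the sequence $(X(\bld n))_{n\geq1}$ of objects in $\cV$. Its left adjoint takes a sequence $Z$ to $\coprod_{m\geq1}\B(\bld m,-)\times Z_m$. The $k$th $\boxtimes$-power of this diagram is
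\begin{equation}\label{eq:W}
W_kZ=\coprod_{m_1,\dots,m_k\geq1}\B(|\um|,-)\times Z_{m_1}\times\dots\times Z_{m_k},
\end{equation}
and $\cB_k$ acts on it by $\sigma(\um,\alpha,z)=(\sigma\um,\alpha\circ\sigma(\um)^{-1},\sigma z)$. The free algebra and the free commutative monoid on $Z$ are therefore
\[
\bE Z=\coprod_{k\geq0}\sE(k)\times_{\cB_k}W_kZ
\qquad\text{and}\qquad
\bC Z=\coprod_{k\geq0}(W_kZ)/\cB_k.
\]
That is, $\bE$ and $\bC$ are left adjoint to $U$ on algebras and on commutative monoids, respectively. Collapsing each $\sE(k)$ gives a map of algebras $\rho\colon\bE Z\to\bC Z$ which is the identity on generators. By the two adjunctions, \emph{every algebra map from $\bE Z$ to a commutative monoid factors uniquely through $\rho$}.

\begin{lemma}\label{lem:free}
The group $\cB_k$ acts freely on $(W_kZ)(\bld n)$ for all $k$ and $n$.
\end{lemma}

\begin{proof}
If $\sigma$ fixes $(\um,\alpha,z)$, then $\alpha\circ\sigma(\um)^{-1}=\alpha$, so $\sigma(\um)$ is the trivial braid. Every cable is non-empty, and deleting all but the first string of each cable turns $\sigma(\um)$ into $\sigma$. Hence $\sigma$ is trivial.
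\end{proof}

\section{Rectification of $E_2$ spaces}\label{sec:spaces}

We now let $\cV=\cS$ and deduce both parts of Theorem~\ref{thm:main-S} from a single resolution.

\subsection{The rectification functor}
For an algebra $X$, the comonad $G=\bE U$ gives a simplicial algebra $Q_\bullet X$ augmented over $X$, with $Q_pX=G^{p+1}X$. Consider the maps
\[
\rho\colon Q_pX=\bE(UG^pX)\longrightarrow\bC(UG^pX)=:R_pX.
\]
By the universal property of $\rho$, each simplicial operator of $Q_\bullet X$ descends uniquely to the commutative monoids $R_pX$. Uniqueness shows that $R_\bullet X$ is a simplicial commutative monoid which is functorial in $X$. Let $QX$ and $RX$ be the level-wise diagonals. Since the diagonal preserves products, $QX$ is an algebra, $RX$ is a commutative monoid, and we have natural maps of algebras
\[
X\xl{\ \varepsilon\ }QX\xr{\ \rho\ }RX.
\]

\begin{theorem}\label{thm:rect-S}
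The maps $\varepsilon$ and $\rho$ are $\B$-equivalences. If $X$ is a commutative monoid, then $\varepsilon$ factors through a natural map of commutative monoids $RX\to X$.
\end{theorem}

\begin{proof}
The unit of the adjunction $(\bE,U)$ is an extra degeneracy for $UQ_\bullet X\to UX$. Thus $\varepsilon$ is a weak equivalence in positive levels, and Lemma~\ref{lem:positive} applies.

For $\rho$ it suffices by (a) to show that $\bE Z\to\bC Z$ is a level-wise weak equivalence for every $Z$. Fix $k$ and $n$, and let $K=(W_kZ)(\bld n)$. By Lemma~\ref{lem:free}, the map
\[
\sE(k)\times_{\cB_k}K_q\to K_q/\cB_k
\]
is for each $q$ a coproduct of copies of the weak equivalence $\sE(k)\to*$. Passing to diagonals, we see that $\sE(k)\times_{\cB_k}K\to K/\cB_k$ is a weak equivalence.

The last statement follows by applying the universal property of $\rho$ to the augmentations $Q_pX\to X$.
\end{proof}

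\subsection{Comparison with constant diagrams}
Products in $\cS$ preserve colimits in each variable. The structure maps of an algebra $X$ therefore induce an algebra structure on $\colim X$ such that $\iota\colon X\to\Delta\colim X$ is a map of algebras. Let
\[
c_X\colon X_{h\B}\to\colim X
\]
take a chain to the common class of the simplices $x_i$. This is also a map of algebras, since the maps $X(a_i(\um_i))$ in \eqref{eq:action-S} do not change classes in the colimit.

\begin{lemma}\label{lem:colim}
The map $c$ is a weak equivalence for constant diagrams and for diagrams of the form $QX$.
\end{lemma}

\begin{proof}
For a representable diagram $\B(\bld m,-)$, the map $c$ is the weak equivalence $\N(\bld m\down\B)\to*$. By (a) it is then a weak equivalence for every $\B$-space which is a coproduct of representable diagrams in each simplicial degree. Constant diagrams have this property because $\bld 0$ is initial, and $W_kZ$ has it by \eqref{eq:W}. Since $\sE(k)_q$ is a free $\cB_k$-set, $(\bE Z)_q$ is a coproduct of diagrams of the form $(W_kZ)_q$. Hence $\bE Z$ has the property, and so does $QX$, as $(QX)_q=(Q_qX)_q$.
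\end{proof}

\begin{proposition}\label{prop:equiv-S}
The functors $(-)_{h\B}$ and $\Delta$ between $\BrSB$ and $\BrS$ become mutually inverse equivalences after localization.
\end{proposition}

\begin{proof}
Both functors preserve the equivalences in question. For an algebra $Y$ in $\cS$, Lemma~\ref{lem:colim} gives a natural weak equivalence of algebras $(\Delta Y)_{h\B}\to Y$. For an algebra $X$ in $\cS^{\B}$, consider the natural maps of algebras
\[
X\xl{\ \varepsilon\ }QX\xr{\ \iota\ }\Delta\colim QX\xl{\ \Delta c\ }\Delta\big((QX)_{h\B}\big)\xr{\Delta\varepsilon_{h\B}}\Delta(X_{h\B}).
\]
The outer two are $\B$-equivalences by Theorem~\ref{thm:rect-S}, and $\Delta c$ is one by Lemma~\ref{lem:colim}. The same lemma and the identity $c_{\Delta\colim QX}\circ\iota_{h\B}=c_{QX}$ show that $\iota$ is a $\B$-equivalence.
\end{proof}

The existence of the two localizations is now formal, see Appendix~\ref{app:loc}. This completes the proof of Theorem~\ref{thm:main-S}.

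\section{Rectification of braided monoidal categories}\label{sec:cats}

In this section $\cV=\Cat$. Here the first stage of the resolution is already enough.

\subsection{The categorical rectification functor}
Given an algebra $X$, let $Z_n$ be the set of objects of $X(\bld n)$ for $n\geq1$, regarded as a discrete category. The inclusion $Z\to UX$ is adjoint to a map of algebras $e\colon\bE Z\to X$. Define $QX(\bld n)$ to have the objects of $(\bE Z)(\bld n)$, a morphism $u\to v$ being a morphism $eu\to ev$ in $X(\bld n)$. Using the structure maps of $\bE Z$ on objects and those of $X$ on morphisms, we get an algebra $QX$ and a factorization of $e$ into algebra maps
\[
\bE Z\longrightarrow QX\xr{\ \varepsilon\ }X.
\]

Call a morphism of $QX(\bld n)$ \emph{canonical} if it comes from $(\bE Z)(\bld n)$. By Lemma~\ref{lem:free}, the latter category is a disjoint union of categories of the form $\Br(k)$. The canonical morphisms thus form a groupoid with at most one morphism from any object to any other. Say that two objects are equivalent if there is a canonical morphism between them, and that morphisms $s$ and $s'$ are equivalent if $s'\kappa=\kappa's$ for canonical morphisms $\kappa$ and $\kappa'$. Given objects $u$ and $v$, each class of morphisms from the class of $u$ to the class of $v$ has exactly one representative $u\to v$. The classes therefore form a category $RX(\bld n)$, and the projection $\rho\colon QX(\bld n)\to RX(\bld n)$ is fully faithful and surjective on objects.

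\begin{theorem}\label{thm:rect-Cat}
The categories $RX(\bld n)$ form a commutative monoid $RX$, and $\varepsilon$ and $\rho$ are natural $\B$-equivalences of algebras. If $X$ is a commutative monoid, then $\varepsilon$ factors through a natural map of commutative monoids $RX\to X$.
\end{theorem}

\begin{proof}
Since $\bE Z\to QX$ is a map of algebras, the functors $QX(\alpha)$ preserve canonical morphisms, and $\theta(a\to a';\kappa)$ is canonical for every tuple $\kappa$ of canonical morphisms. If $s$ and $s'$ are tuples with $s'\kappa=\kappa's$, then
\[
\theta(a'\to b';s')\circ\theta(a\to a';\kappa)=\theta(b\to b';\kappa')\circ\theta(a\to b;s)
\]
for all $a,b,a',b'$ in $\cB_k$. Hence the algebra structure descends to $RX$, where it is independent of the variable in $\Br(k)$. The construction is functorial in $X$ because $\bE Z\to QX$ is.

The map $\rho$ is an equivalence of categories at every level. The map $\varepsilon$ is fully faithful, and it is surjective on objects in positive levels. Both are $\B$-equivalences by Lemma~\ref{lem:positive}. If $X$ is commutative, then $e$ factors through the level-wise discrete diagram $\bC Z$. In this case $\varepsilon$ takes canonical morphisms to identities and so descends to $RX$.
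\end{proof}

\subsection{The Grothendieck construction}
For the comparison with constant diagrams we use the resolution by comma categories from \cite[Section~4]{SS16}.

\begin{proposition}\label{prop:equiv-Cat}
The functors $\Gr$ and $\Delta$ between $\BrCatB$ and $\BrCat$ become mutually inverse equivalences after localization.
\end{proposition}

\begin{proof}
Both functors preserve the equivalences in question. The projection $\Gr\Delta Y=\B\times Y\to Y$ is a map of algebras by \eqref{eq:action-Cat}, and it is a weak equivalence since $\bld 0$ is initial.

For an algebra $X$, let $P\colon\Gr X\to\B$ be the projection and put $\overline X(\bld n)=(P\down\bld n)$. Its objects are triples $(\bld m,x,g\colon\bld m\to\bld n)$. We let $\Br$ act by \eqref{eq:action-Cat} on morphisms and on the first two entries of objects, and by $(a;g)\mapsto|g|\circ a(\um)^{-1}$ on the last entry. The morphisms in \eqref{eq:action-Cat} are compatible with these maps to $|\un|$, and the algebra axioms for the last entry follow from \eqref{eq:cabling}. Define
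\[
X\xl{\ \ev\ }\overline X\xr{\ \pi\ }\Delta(\Gr X)
\]
as follows. The map $\pi$ forgets $g$. The map $\ev$ takes $(\bld m,x,g)$ to $X(g)x$, and a morphism $(f,s)$ with target $(\bld m',x',g')$ to $X(g')s$. Then $\pi$ is an algebra map by construction, and $\ev$ is one because the cabled braids cancel and $\theta$ is natural.

At level $\bld n$ the functor $\ev$ has the right adjoint $x\mapsto(\bld n,x,\id)$, so $\ev$ is a $\B$-equivalence. Furthermore, $\Gr\overline X=(P\down\B)$, and the composite
\[
(P\down\B)\xr{\ \Gr\pi\ }\B\times\Gr X\longrightarrow\Gr X
\]
has the left adjoint $d\mapsto(d,\id_{Pd})$. Hence $\pi$ is a $\B$-equivalence as well.
\end{proof}

\section{Commutative monoids and the nerve}\label{sec:nerve}

It remains to see that the localizations in Theorem~\ref{thm:main-Cat} exist. We do this by comparing categories with spaces, which is easy once the multiplications are strictly commutative.

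\begin{proposition}\label{prop:nerve}
The level-wise nerve $\N\colon\cC(\Cat^{\B})\to\cC(\cS^{\B})$ becomes an equivalence after localization at the $\B$-equivalences.
\end{proposition}

We first construct the inverse functor. For a tuple $p=(p_1,\dots,p_n)$ of non-negative integers, let $[p]$ be the product poset $[p_1]\times\dots\times[p_n]$. Given a commutative $\B$-space monoid $A$, let $TA(\bld n)$ be the category of pairs $(p,x)$ with $p$ an $n$-tuple and $x\colon\N[p]\to A(\bld n)$. The morphisms are the order preserving maps $[p]\to[p']$ whose nerves commute with the maps to $A(\bld n)$.

For $\alpha\colon\bld m\to\bld n$, let $\alpha_*p$ have the entry $p_i$ in position $\bar\alpha(i)$ and zeros elsewhere. Identifying $[\alpha_*p]$ with $[p]$ in the canonical way, we put $TA(\alpha)(p,x)=(\alpha_*p,A(\alpha)\circ x)$. If $\mu$ is the multiplication of $A$, then concatenation of tuples gives a product
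\[
(p,x)\cdot(p',x')=\big(pp',\,\mu\circ(x\times x')\big),
\]
which on morphisms is the cartesian product of maps. It is natural and associative, and its unit is given by the empty tuple and the unit of $A$. The braiding of $\B$ interchanges the factors $[p]$ and $[p']$. By commutativity of $A$ it therefore takes the above product to $(p',x')\cdot(p,x)$, and it takes a morphism $f\times f'$ to $f'\times f$. Thus $TA$ is a commutative $\B$-category monoid.

Define $\lambda\colon\N TA\to A$ by taking a chain $(p^0,x_0)\to\dots\to(p^q,x_q)$ to the $q$-simplex $x_q\circ\N v$, where $v\colon[q]\to[p^q]$ sends $i$ to the image of the largest element of $[p^i]$. Largest elements are preserved by isomorphisms and by products of posets, so $\lambda$ is a natural map of commutative $\B$-space monoids.

\begin{lemma}\label{lem:lambda}
The map $\lambda$ is a $\B$-equivalence.
\end{lemma}

\begin{proof}
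Write $\operatorname{simp}K$ for the category of simplices of a simplicial set $K$. The last vertex map $\N\operatorname{simp}K\to K$ is a weak equivalence \cite[Theorem~18.9.3]{Hir03}. For $n\geq1$, the tuples $(r,0,\dots,0)$ give an embedding $j\colon\operatorname{simp}A(\bld n)\to TA(\bld n)$ on which $\lambda$ restricts to the last vertex map. Each comma category $(j\down(p,x))$ is isomorphic to $\operatorname{simp}\N[p]$ and hence contractible. By Quillen's Theorem~A \cite{Qui73}, this implies that $j$ is a weak equivalence. So $\lambda$ is a weak equivalence in positive levels, and Lemma~\ref{lem:positive} applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nerve}]
Both $\N$ and $T$ preserve $\B$-equivalences, by (c) and Lemma~\ref{lem:lambda}, and $\lambda$ relates $\N T$ to the identity. The nerve is fully faithful and preserves products. For $A'$ in $\cC(\Cat^{\B})$, the map $\lambda\colon\N T\N A'\to\N A'$ is therefore the nerve of a natural $\B$-equivalence of commutative monoids $T\N A'\to A'$.
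\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:six}]
By Theorems~\ref{thm:rect-S} and~\ref{thm:rect-Cat} and the two out of three property, $R$ preserves $\B$-equivalences, and $RX\to X$ is a $\B$-equivalence when $X$ is commutative. In both rows, $R$ is thus inverse to the inclusion of commutative monoids after localization. The functors $\Delta$ are covered by Propositions~\ref{prop:equiv-S} and~\ref{prop:equiv-Cat}, and the left hand column by Proposition~\ref{prop:nerve}. The result for the other columns follows from commutativity of the diagram.
\end{proof}

In particular, all six localizations are equivalent to $\BrS[w^{-1}]$, and so they exist. This completes the proof of Theorem~\ref{thm:main-Cat}.

\appendix
\section{Conventions on localization}\label{app:loc}

The localization of a category at a class of morphisms has the same objects, and its morphisms are the usual equivalence classes of zigzags. Each class may be represented by the set of its members of least rank, so no change of universe is required. We say that the localization \emph{exists} if the morphisms between any two objects form a set.

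Suppose that two functors in opposite directions preserve the given classes, and that both composites are connected to the identity by finite chains of natural transformations with components in these classes. The chains become natural isomorphisms after localization, so the functors induce mutually inverse equivalences. This is the criterion used throughout the paper. As equivalences are fully faithful, one of the two localizations then exists if the other does.

Finally, the algebras over an operad in $\cS$ form a model category whose weak equivalences and fibrations are those of the underlying simplicial sets \cite[Theorem~2.1]{BM07}. Hence $\BrS[w^{-1}]$ exists. This set-theoretic point is our only use of a model structure on algebras.

\end{document}
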